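\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}\def\bfc{{\mathbf c}}
\def\bfe{{\mathbf e}}\def\bff{{\mathbf f}}\def\bfh{{\mathbf h}}
\def\bfu{{\mathbf u}}\def\bfv{{\mathbf v}}
\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\uh{{\underline{\mathbf h}}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfgam{{\boldsymbol\gamma}}
\def\bfxi{{\boldsymbol\xi}}
\def\calB{{\mathcal B}}\def\calJ{{\mathcal J}}
\def\calM{{\mathcal M}}\def\calX{{\mathcal X}}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\grS{{\mathfrak S}}\def\eps{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\meas}{meas}

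\begin{document}
\title[Weyl's inequality without the shrinking lemma]
{Weyl's inequality for systems of forms without the shrinking lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Birch's theorem on forms in many
variables, in the stronger version of Dietmann and Schindler, whose hypothesis
involves only the singular loci of the forms in the rational linear system.
We carry out Weyl differencing with Gaussian weights and then difference the
resulting multilinear sum once more. This gives a convexity inequality which
replaces both the pigeonhole argument and Davenport's shrinking lemma in the
known proofs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bff=(f_1,\ldots,f_r)$ be a system of forms in $\Z[x_1,\ldots,x_n]$, all
of degree $d\geq 2$, and let $\calB\subset[-1,1]^n$ be a box with sides parallel
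to the axes. For real $P\geq 1$ we wish to evaluate
\[
N(P)=\sharp\{\bfx\in\Z^n\cap P\calB:\ \bff(\bfx)=0\}.
\]
The circle method predicts the main term $\grS\calJ P^{n-rd}$. With
$e(t)=e^{2\pi it}$, the singular series and the singular integral are
\begin{align*}
\grS&=\sum_{q\geq1}\ \sum_{\substack{\bfa\bmod q\\ \gcd(q,\bfa)=1}}E(\bfa/q),
& E(\bfa/q)&=q^{-n}\sum_{\bfx\bmod q}e(\bfa\cdot\bff(\bfx)/q),\\
\calJ&=\int_{\R^r}I(\bfgam)\,d\bfgam,
& I(\bfgam)&=\int_\calB e(\bfgam\cdot\bff(\bfx))\,d\bfx.
\end{align*}

Birch \cite{Bir62} confirmed this prediction when the locus on which the
Jacobian matrix of $\bff$ has rank less than $r$ has codimension greater than
$r(r+1)(d-1)2^{d-1}$. Schindler \cite[Theorem 1.1]{Sch14} and, independently,
Dietmann \cite[Theorem 1]{Die15} weakened his hypothesis as follows. For
$\bfb\in\Z^r$ put $f_\bfb=\bfb\cdot\bff$, and for a form $f$ put
$\Sing(f)=\{\bfx\in\C^n:\nabla f(\bfx)=0\}$.

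\begin{theorem}[Dietmann, Schindler]\label{thm1}
If
\[
n-\max_{\bfb\in\Z^r\setminus\{0\}}\dim\Sing(f_\bfb)>r(r+1)(d-1)2^{d-1},
\]
then $\grS$ and $\calJ$ converge absolutely, and there is $\delta>0$ such that
\begin{equation}\label{HL}
N(P)=\grS\calJ P^{n-rd}+O(P^{n-rd-\delta}).
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. Both \cite{Sch14} and
\cite{Die15} start by quoting \cite[Lemma 2.4]{Bir62}, which is proved in three
stages. First, Weyl differencing reduces an exponential sum to linear sums.
Second, a pigeonhole argument bounds these by the number of solutions of a
system of Diophantine inequalities. Third, Davenport's shrinking lemma
\cite[Lemma 12.6]{Dav05} is applied $d-1$ times, to shorten the variables and
sharpen the inequalities. Davenport proved his lemma by comparing the
successive minima of a lattice and its dual. The simplest earlier proof that we
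know is due to Bernert \cite[Section 6]{Ber23}, who combines a rank bound for
the set of solutions with a further pigeonhole argument modulo an auxiliary
prime.

Here the first stage does the work of all three. With Gaussian weights, Weyl
differencing leads to a positive multilinear sum $\Theta(k_1,\ldots,k_d)$, whose
$i$th variable has length about $2^{k_i/2}$. Differencing this sum in two of
its variables gives at once
\begin{equation}\label{key}
\Theta(j,k)^2\leq\Theta(j+1,k-1)\,\Theta(j-1,k+1).
\end{equation}
A convex sequence is largest at an endpoint. We may therefore shorten all
variables but one, at no cost, provided that we lengthen the last one. No
comparison between counts of lattice points is needed. We also complete the
circle method directly, in place of the appeal to \cite{Bir62} or to
\cite[Proposition I]{Schmidt85}. A single height function controls the minor
arcs, the singular series and the singular integral. Apart from elementary
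analysis, the proof uses only Poisson summation, Dirichlet's approximation
theorem, the affine dimension theorem and B\'ezout's inequality.

Several ingredients are borrowed. The linear algebra which selects one form
$f_\bfb$ in Lemma \ref{weyl} is the idea of Dietmann and Schindler. The
restriction to the diagonal in the proof of Theorem \ref{thm1}, and the device
of bounding $E$ and $I$ by Weyl's inequality for a large auxiliary $P$, go back
to Birch. Gaussian weights and Poisson summation are familiar tools for
quadratic exponential sums; see G\"otze \cite{Got04}. Inequality
\eqref{poisson} below is standard in the study of Gaussians on lattices (see
for instance \cite{Ban93}), and in that subject Regev and Stephens-Davidowitz
\cite{RS17} derive inequalities from the parallelogram law in a manner close to
our proof of \eqref{key}. What we believe to be new is the use of \eqref{key}
in place of the shrinking lemma.

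Fewer variables suffice in special situations, as shown by Rydin Myerson
\cite{RM18} for systems of quadrics and by Diao and Wurzinger \cite{DW26} for
one form. These results do not contain Theorem \ref{thm1}, and their proofs
still call on estimates of Birch's type.

As in \cite{Sch14}, there is a second application. Let $h(f)$ be the least
number of products of two rational forms of positive degree with sum $f$, and
let $\phi(d)$ be the function in
\cite[Proposition $\mathrm{III}_\C$]{Schmidt85}. It satisfies
$\phi(2)=\phi(3)=1$ and $\phi(d)<(\log2)^{-d}d!$.

\begin{theorem}[Dietmann, Schindler]\label{thm2}
The formula \eqref{HL} holds if $h(f_\bfb)>\phi(d)r(r+1)(d-1)2^{d-1}$ for all
$\bfb\in\Z^r\setminus\{0\}$. For $d=2$ it is enough that all these forms have
rank greater than $2r(r+1)$.
\end{theorem}

For this by-product we quote, as they do, an algebraic result of Schmidt. It
plays no part in Theorem \ref{thm1}.

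Section 2 contains the differencing argument and the resulting form of Weyl's
inequality. Section 3 derives the asymptotic formula and the two theorems.

\section{A Gaussian variant of Weyl's inequality}

For $\bfalp\in\R^r$ let
\[
S(\bfalp)=\sum_{\bfx\in\Z^n\cap P\calB}e(\bfalp\cdot\bff(\bfx)).
\]
We write $|\cdot|$ for the maximum norm, $|\cdot|_2$ for the Euclidean norm,
and $\|\cdot\|$ for the distance, in the maximum norm, to the nearest integer
vector. Vectors of summation run over $\Z^n$ unless otherwise indicated.
Implied constants may depend on $\bff$, $\calB$ and an arbitrarily small
$\eps>0$, but never on $P$, $\bfalp$ or $\bfb$.

Put $\Delta_\bfh F(\bfx)=F(\bfx+\bfh)-F(\bfx)$. If $F$ is a real polynomial of
degree at most $d$, then
$\Gamma_F(\bfh_1,\ldots,\bfh_d)=\Delta_{\bfh_1}\cdots\Delta_{\bfh_d}F$ is a
symmetric $d$-linear form. It is linear in $F$ and depends only on the part of
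$F$ of degree $d$. We abbreviate $(\bfh_1,\ldots,\bfh_{d-1})$ to $\uh$. For a
$d$-linear form $T$ we let $T(\uh,\cdot)\in\R^n$ be the vector with entries
$T(\uh,\bfe_j)$, where $\bfe_1,\ldots,\bfe_n$ is the standard basis.

For $k\in\Z$ consider the Gaussian
\[
w_k(\bfx)=2^{-kn/2}\exp(-\pi2^{-k}|\bfx|_2^2).
\]
The argument rests on two of its properties. The first is the parallelogram
law, in the form
\begin{equation}\label{par}
w_k(\bfx+\bfh)\,w_k(\bfx)=w_{k+1}(\bfh)\,w_{k-1}(\bfx+\bfh/2).
\end{equation}
The second is that for all $\bfc,\bfxi\in\R^n$ we have
\begin{equation}\label{poisson}
\Big|\sum_\bfx w_k(\bfx+\bfc)e(\bfxi\cdot\bfx)\Big|
\leq W_k(\bfxi):=\sum_\bfx w_k(\bfx)e(\bfxi\cdot\bfx).
\end{equation}
Indeed, Poisson summation turns the sum on the left into
\[
\sum_\bfz e(\bfc\cdot(\bfz-\bfxi))\exp(-\pi2^k|\bfz-\bfxi|_2^2),
\]
and for $\bfc=0$ all terms are positive. The same formula shows that
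\begin{equation}\label{decay}
W_k(\bfxi)\ll\exp(-2^k\|\bfxi\|^2)\qquad(k\geq0).
\end{equation}
In particular the total mass $W_k(0)$ of $w_k$ is $O(1)$ for $k\geq0$.

Given a real symmetric $d$-linear form $T$, we define
\[
\Theta_T(k_1,\ldots,k_d)=\sum_{\bfh_1,\ldots,\bfh_d}
w_{k_1}(\bfh_1)\cdots w_{k_d}(\bfh_d)\,e(T(\bfh_1,\ldots,\bfh_d)).
\]
This is symmetric in $k_1,\ldots,k_d$, and summation over $\bfh_d$ gives
\begin{equation}\label{theta}
\Theta_T(k_1,\ldots,k_d)=\sum_{\uh}
w_{k_1}(\bfh_1)\cdots w_{k_{d-1}}(\bfh_{d-1})\,W_{k_d}(T(\uh,\cdot))>0.
\end{equation}
Our first lemma is ordinary Weyl differencing.

\begin{lemma}\label{diff}
Let $k\geq d-1$. Put $k_i=k+2-i$ for $i<d$ and $k_d=k+1-d$. Then, uniformly for
real polynomials $F$ of degree at most $d$,
\[
\Big|\sum_\bfx w_k(\bfx)e(F(\bfx))\Big|^{2^{d-1}}
\ll\Theta_{\Gamma_F}(k_1,\ldots,k_d).
\]
\end{lemma}

\begin{proof}
For any $k$, $\bfc$ and $F$, the identity \eqref{par} gives
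\[
\Big|\sum_\bfx w_k(\bfx+\bfc)e(F(\bfx))\Big|^2
=\sum_\bfh w_{k+1}(\bfh)\sum_\bfx w_{k-1}(\bfx+\bfc+\bfh/2)\,
e(\Delta_\bfh F(\bfx)).
\]
We apply this $d-1$ times, with Cauchy's inequality between the steps. The
weights have total mass $O(1)$, so the left side in the lemma is
\[
\ll\sum_\uh\prod_{i<d}w_{k_i}(\bfh_i)\,
\Big|\sum_\bfx w_{k_d}\Big(\bfx+\tfrac12\sum_{i<d}\bfh_i\Big)\,
e(\Delta_{\bfh_1}\cdots\Delta_{\bfh_{d-1}}F(\bfx))\Big|.
\]
The last phase is $\Gamma_F(\uh,\bfx)$ plus a term independent of $\bfx$. Now
use \eqref{poisson} and \eqref{theta}.
\end{proof}

Next we apply the same step to $\Theta_T$ itself.

\begin{lemma}\label{convex}
Let $k_1,\ldots,k_d\geq\ell$ be integers and put $m=k_1+\cdots+k_d-(d-1)\ell$.
Then
\[
\Theta_T(k_1,\ldots,k_d)\leq\Theta_T(\ell,\ldots,\ell,m).
\]
\end{lemma}

\begin{proof}
First let $d=2$. Since
$T(\bfx+\bfu,\bfy+\bfv)-T(\bfx,\bfy)=T(\bfu,\bfv)+T(\bfu,\bfy)+T(\bfx,\bfv)$,
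we obtain from \eqref{par} that
\begin{align*}
|\Theta_T(j,k)|^2=\sum_{\bfu,\bfv}&w_{j+1}(\bfu)w_{k+1}(\bfv)e(T(\bfu,\bfv))\\
&\times\sum_\bfy w_{k-1}(\bfy+\bfv/2)e(T(\bfu,\bfy))
\sum_\bfx w_{j-1}(\bfx+\bfu/2)e(T(\bfx,\bfv)).
\end{align*}
By \eqref{poisson} the two inner sums are at most $W_{k-1}(T(\bfu,\cdot))$ and
$W_{j-1}(T(\bfv,\cdot))$ in absolute value. The sums over $\bfu$ and $\bfv$ then
separate, and \eqref{theta} yields
\[
\Theta_T(j,k)^2\leq\Theta_T(j+1,k-1)\,\Theta_T(j-1,k+1).
\]
Thus the sequence $\log\Theta_T(s,\ell+m-s)$, $\ell\leq s\leq m$, is convex. Its
first and last terms are equal by symmetry, so they bound the term $s=k_1$.

For general $d$, fix all variables except $\bfh_i$ and $\bfh_d$, apply the case
$d=2$, and sum over the fixed variables with their positive weights. This shows
that $\Theta_T$ does not decrease when $(k_i,k_d)$ is replaced by
$(\ell,k_d+k_i-\ell)$. Do this for $i=1,\ldots,d-1$ in turn.
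\end{proof}

To state Weyl's inequality, we measure the quality of rational approximation to
$\bfalp$ by
\[
Q(\bfalp)=\min_{q\in\Z,\ q\geq1}\max\big(q,\,P^d\|q\bfalp\|\big).
\]
For a form $f$ of degree $d$, let $\calM_f\subset\C^{(d-1)n}$ be the variety
$\Gamma_f(\uh,\cdot)=0$, and let $\calM_f(L)$ count its integer points with
$|\uh|\leq L$.

\begin{lemma}\label{weyl}
Fix $g>0$ and suppose that
\begin{equation}\label{count}
\calM_{f_\bfb}(L)\ll L^{(d-1)n-g}
\quad\text{uniformly for $L\geq1$ and $\bfb\in\Z^r\setminus\{0\}$.}
\end{equation}
Then for all $P\geq1$ and $\bfalp\in\R^r$ we have
\[
S(\bfalp)\ll P^{n+\eps}Q(\bfalp)^{-K},\qquad
\text{where } K=\frac{g}{r(d-1)2^{d-1}}.
\]
\end{lemma}

\begin{proof}
Define $L>0$ by $Q(\bfalp)=CL^{r(d-1)}$, where $C\geq2^r$ is a large constant
depending on $\bff$. Dirichlet's theorem provides $q\leq(2P)^r$ with
$\|q\bfalp\|\leq1/P$, whence $L\leq P$. We may assume that $P$ is large and that
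$L\geq\lambda:=\log P$, since otherwise the trivial bound suffices. Put
$T=\sum_i\alpha_i\Gamma_{f_i}$ and
\[
\calX=\{\uh\in\Z^{(d-1)n}:\ |\uh|\leq L,\ \|T(\uh,\cdot)\|\leq L^{d-1}P^{-d}\}.
\]

We bound $\sharp\calX$ following Dietmann and Schindler. Consider the vectors
$(\Gamma_{f_i}(\uh,\bfe_j))_{1\leq i\leq r}\in\Z^r$ with $\uh\in\calX$ and
$1\leq j\leq n$. Their entries are $O(L^{d-1})$. Suppose that $r$ of them form
the rows of a non-singular matrix $A$. Then $\|A\bfalp\|\leq L^{d-1}P^{-d}$.
Multiplying by the adjugate of $A$, we see that $q=|\det A|$ satisfies
$\max(q,P^d\|q\bfalp\|)\ll L^{r(d-1)}$. For large $C$ this contradicts the
definition of $L$. So all these vectors are orthogonal to some
$\bfb\in\Z^r\setminus\{0\}$. This means that $\calX\subset\calM_{f_\bfb}$, and
therefore $\sharp\calX\ll L^{(d-1)n-g}$.

Now choose integers $k,\ell$ with $2^k\leq P^2<2^{k+1}$ and
$2^\ell\leq(L/\lambda)^2<2^{\ell+1}$. As $P$ is large, $0\leq\ell\leq k+1-d$. By
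orthogonality,
\[
S(\bfalp)=\int_{[0,1]^n}\psi(\bfxi)
\sum_\bfx w_k(\bfx)e(\bfalp\cdot\bff(\bfx)+\bfxi\cdot\bfx)\,d\bfxi,
\qquad
\psi(\bfxi)=\sum_{\bfy\in\Z^n\cap P\calB}\frac{e(-\bfxi\cdot\bfy)}{w_k(\bfy)}.
\]
The sum $\psi$ factors over the coordinates, and $\exp(\pi2^{-k}y^2)$ has
supremum and total variation $O(1)$ on $[-P,P]$. Partial summation gives
$\psi(\bfxi)\ll P^n\prod_j\min(P,\|\xi_j\|^{-1})$, so that
$\int|\psi|\ll(P\lambda)^n$. Lemmas \ref{diff} and \ref{convex} therefore show
that
\begin{equation}\label{short}
|S(\bfalp)|\ll(P\lambda)^n\,\Theta_T(\ell,\ldots,\ell,m)^{1/2^{d-1}},
\qquad\text{where } 2^{m/2}\asymp P^d(\lambda/L)^{d-1}.
\end{equation}

We estimate this $\Theta_T$ by \eqref{theta} and \eqref{decay}, noting that
$m\geq\ell\geq0$. If $|\bfh|>L$, then
$w_\ell(\bfh)\ll\exp(-\lambda^2)w_{\ell+1}(\bfh)$. If
$\|T(\uh,\cdot)\|>L^{d-1}P^{-d}$, then $W_m(T(\uh,\cdot))\ll\exp(-c\lambda^2)$
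for a constant $c=c(d)\in(0,1)$. So the tuples outside $\calX$ contribute
$O(\exp(-c\lambda^2))$ in total. Each tuple in $\calX$ contributes
$O((\lambda/L)^{(d-1)n})$. Since $L\leq P$, we obtain
\[
\Theta_T(\ell,\ldots,\ell,m)\ll\lambda^{(d-1)n}L^{-g}+\exp(-c\lambda^2)
\ll P^\eps L^{-g}.
\]
Inserting this in \eqref{short} proves the lemma.
\end{proof}

\section{Applications}

We first turn Lemma \ref{weyl} into an asymptotic formula. After that, each
theorem only requires us to check \eqref{count}.

\begin{corollary}\label{cor}
Suppose that \eqref{count} holds for some $g>r(r+1)(d-1)2^{d-1}$, so that
$K>r+1$. Then $\grS$ and $\calJ$ converge absolutely, and \eqref{HL} holds for
every $\delta<(K-r-1)/(K+1)$.
\end{corollary}

\begin{proof}
Give $\Omega=(\Q/\Z)^r\times\R^r$ the product of counting measure and Lebesgue
measure. For $\omega=(\bfa/q,\bfgam)\in\Omega$ with $\gcd(q,\bfa)=1$ put
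\[
H(\omega)=q\max(1,|\bfgam|),\qquad G(\omega)=E(\bfa/q)I(\bfgam),\qquad
\bfalp_\omega=\bfa/q+P^{-d}\bfgam\in(\R/\Z)^r.
\]
The height $H$ and the function $G$ do not depend on $P$. For $R\geq1$ we have
\begin{equation}\label{meas}
\meas\{H\leq R\}\leq\sum_{q\leq R}q^r(2R/q)^r\ll R^{r+1}.
\end{equation}
Moreover,
\begin{equation}\label{riemann}
P^{-n}S(\bfalp_\omega)=G(\omega)+O(H(\omega)/P)\qquad\text{if } H(\omega)\leq P.
\end{equation}
To see this, split $S(\bfalp_\omega)$ into residue classes modulo $q$. On each
class $e(\bfa\cdot\bff(\bfx)/q)$ is constant, and
$(q/P)^n\sum e(\bfgam\cdot\bff(\bfx/P))$ is a Riemann sum for $I(\bfgam)$ with
mesh $q/P$ and error $O((1+|\bfgam|)q/P)$.

By its definition, $Q(\bfalp)$ is the least height of an $\omega$ with
$\bfalp_\omega=\bfalp$. If $\omega\neq\omega'$ and
$\bfalp_\omega=\bfalp_{\omega'}$, then $qq'P^{-d}(\bfgam-\bfgam')$ is a non-zero
integer vector, so $2H(\omega)H(\omega')\geq P^d\geq P^2$. Hence on
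$\{H\leq P/2\}$ the map $\omega\mapsto\bfalp_\omega$ is injective and
$Q(\bfalp_\omega)=H(\omega)$.

Given any $\omega$, we may therefore apply \eqref{riemann} and Lemma \ref{weyl}
with $2H(\omega)^{K+1}$ in the role of $P$. This gives
\begin{equation}\label{G}
G(\omega)\ll H(\omega)^{-K+\eps}.
\end{equation}
The case $q=1$ shows that $\calJ$ converges absolutely. The case $\bfgam=0$, for
the box $[0,1]^n$, does the same for $\grS$. Thus $\int_\Omega G=\grS\calJ$.

Now let $P\geq4$ and $R=P^{1/(K+1)}$, so that $R\leq P/2$. We split
$N(P)=\int_{(\R/\Z)^r}S(\bfalp)\,d\bfalp$ according to whether or not
$Q(\bfalp)\leq R$. The set $\{Q\leq R\}$ is the bijective image of
$\{H\leq R\}$, and there we use \eqref{riemann} and \eqref{meas}. On its
complement we use Lemma \ref{weyl}. Together with \eqref{G} this gives
\[
P^{rd-n}N(P)-\grS\calJ\ll\frac{R^{r+2}}{P}
+\int_{H>R}H(\omega)^{-K+\eps}\,d\omega
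+P^{rd+\eps}\int_{Q>R}Q(\bfalp)^{-K}\,d\bfalp.
\]
For every $X\geq1$ the set $\{Q\leq X\}$ is the image of $\{H\leq X\}$, so it
has measure $O(P^{-rd}X^{r+1})$ by \eqref{meas}. Dividing both integrals into
dyadic ranges, we find that all three terms are $O(P^\eps R^{r+1-K})$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f=f_\bfb$ with $\bfb\neq0$. We have
$\Gamma_f(\bfx,\ldots,\bfx,\cdot)=(d-1)!\,\nabla f(\bfx)$. So the diagonal
$\bfh_1=\cdots=\bfh_{d-1}$, a linear space of codimension $(d-2)n$, meets
$\calM_f$ in a copy of $\Sing(f)$. Every irreducible component of $\calM_f$ is a
cone, and hence meets the diagonal. The affine dimension theorem gives
\[
\dim\calM_f\leq(d-2)n+\dim\Sing(f).
\]

B\'ezout's inequality \cite[Example 12.3.1]{Ful98} states that the degrees of
the irreducible components of an intersection of varieties sum to at most the
product of the degrees of those varieties. For $\calM_f$ this sum is thus at
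most $(d-1)^n$. Furthermore, an irreducible affine variety of dimension $s$ and
degree $D$ has at most $D(2L+1)^s$ integer points of maximum norm at most $L$.
This follows by induction on $s$: fixing the value of a non-constant coordinate
leaves components of dimension $s-1$ and total degree at most $D$. Hence
\[
\calM_f(L)\leq(d-1)^n(2L+1)^{(d-2)n+\dim\Sing(f)}.
\]
So \eqref{count} holds with $g=n-\max_{\bfb\neq0}\dim\Sing(f_\bfb)$, and
Corollary \ref{cor} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \cite[Proposition III]{Schmidt85} (see also \cite[Section 6]{Die15}), every
rational form $f$ of degree $d$ satisfies
$\calM_f(L)\ll L^{(d-1)n-h(f)/\phi(d)}$ for $L\geq1$, with a constant depending
only on $n$ and $d$. So Corollary \ref{cor} applies with
$g=\min_{\bfb\neq0}h(f_\bfb)/\phi(d)$. The assertion about ranks is the case
$d=2$ of Theorem \ref{thm1}, because a quadratic form $f$ has rank
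$n-\dim\Sing(f)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban93} W. Banaszczyk, \emph{New bounds in some transference theorems
in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{Ber23} C. Bernert, \emph{The singular series of a cubic form in many
variables and a new proof of Davenport's Shrinking Lemma}, arXiv:2310.02036.

\bibitem{Bir62} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc.
Ser. A \textbf{265} (1962), 245--263.

\bibitem{Dav05} H. Davenport, \emph{Analytic methods for Diophantine equations
and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.

\bibitem{DW26} Y. Diao and L. Wurzinger, \emph{Forms and polynomial covers in
many variables}, arXiv:2611.33114.

\bibitem{Die15} R. Dietmann, \emph{Weyl's inequality and systems of forms},
Q. J. Math. \textbf{66} (2015), 97--110; arXiv:1208.1968.

\bibitem{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

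\bibitem{Got04} F. G\"otze, \emph{Lattice point problems and values of
quadratic forms}, Invent. Math. \textbf{157} (2004), 195--226.

\bibitem{RS17} O. Regev and N. Stephens-Davidowitz, \emph{An inequality for
Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757;
arXiv:1502.04796.

\bibitem{RM18} S. L. Rydin Myerson, \emph{Quadratic forms and systems of forms
in many variables}, Invent. Math. \textbf{213} (2018), 205--235.

\bibitem{Sch14} D. Schindler, \emph{A variant of Weyl's inequality for systems
of forms and applications}, arXiv:1403.7156.

\bibitem{Schmidt85} W. M. Schmidt, \emph{The density of integer points on
homogeneous varieties}, Acta Math. \textbf{154} (1985), 243--296.

\end{thebibliography}
\end{document}
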